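\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\mc}{\mathcal}
\newcommand{\mw}{\operatorname{mw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\spre}{\sqsubset}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Bounding the Chromatic Number by Neighbourhood Complexity Takes Depth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that \emph{linear neighbourhood complexity} does not make a graph class
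$\chi$-bounded, but that its depth-two version, which counts distance profiles
up to distance two in induced subgraphs, does. The first statement is witnessed
by triangle-free graphs of \emph{radius-$1$ merge-width} at most four, which
answers a question of Bonamy and Geniet. The second rests on a vertex order that
takes over the role of the colouring numbers in dense graphs. The same order
shows that depth one suffices for the fractional chromatic number.
\end{abstract}

\section{Introduction}

A graph class has \emph{linear neighbourhood complexity} if, in each of its
graphs, the neighbourhoods of vertices intersect any non-empty vertex set~$X$ in
only $O(|X|)$ different ways. Reidl, S\'anchez Villaamil and
Stavropoulos~\cite{RSS} proved that this property, when required of balls of
every fixed radius in every subgraph, characterises bounded expansion. It has
since been established for classes that contain dense graphs: those of bounded
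twin-width~\cite{TwwKernels}, of bounded merge-width or flip-width~\cite{BG}
and, most recently, all small hereditary classes~\cite{SZZ}.

Much of what can be done in these classes requires nothing more than this one
property. It yields short adjacency labels~\cite{BDSZ}, small biclique
decompositions~\cite{CMY}, and all-pairs shortest paths in quadratic
time~\cite{APSP}. It also bounds the radius-$1$ merge-width, a parameter of
Dreier and Toru\'nczyk~\cite{DT}, by $O(\log n)$ on $n$-vertex
graphs~\cite{DMMPT}.

We ask here whether it also controls the chromatic number. A class is
\emph{$\chi$-bounded} if there is a function~$f$ with $\chi(H)\le f(\omega(H))$
for all induced subgraphs~$H$ of its members, where $\omega$ denotes the clique
number. If some complete bipartite graph is excluded as a subgraph, then linear
neighbourhood complexity bounds even the degeneracy, by a theorem of K\"uhn and
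Osthus~\cite{KO}. For dense graphs, the known proofs use a decomposition. Classes
of bounded twin-width are $\chi$-bounded~\cite{Tww3}, and Bonamy and
Geniet~\cite{BG} extended this to bounded radius-$2$ merge-width. They asked
whether radius~$1$ suffices~\cite[Question~1.4]{BG}, and whether their result
carries over to Toru\'nczyk's flip-width~\cite{Flip}.

The answer to our question depends on the depth at which neighbourhoods are
compared. The \emph{$r$-profile} of a vertex~$v$ on a set~$X$ in a graph~$H$ is
the tuple $(N^1_H[v]\cap X,\dots,N^r_H[v]\cap X)$, where $N^i_H[v]$ is the ball
of radius~$i$ around~$v$. We consider
\[
  \mu_r(G):=\max_{H,\,X}
  \frac{|\{(N^1_H[v]\cap X,\dots,N^r_H[v]\cap X) : v\in V(H)\}|}{|X|},
\]
where $H$ ranges over the \emph{induced} subgraphs of~$G$ and $X$ over the
non-empty subsets of~$V(H)$. Linear neighbourhood complexity means that $\mu_1$
is bounded. Our main result is the following dichotomy.

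\begin{theorem}\label{thm:main}
  Let $r$ be a positive integer. All graph classes on which $\mu_r$ is bounded
  are $\chi$-bounded if and only if $r\ge2$.
\end{theorem}

\noindent
We prove both directions in quantitative form. The first theorem below, in which
$\mw_1$ is the radius-$1$ merge-width, also answers the first question of Bonamy
and Geniet in the negative.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
  For all integers $k\ge1$ and $g\ge3$ there is a graph~$G$ with no odd cycle of
  length at most~$g$ such that
  \[
    \mu_1(G)\le7,\qquad \mw_1(G)\le4,\qquad \chi(G)>k.
  \]
\end{restatable}

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
  For every~$c$ there is a~$t$ such that every graph~$G$ with $\mu_2(G)\le c$
  and clique number~$\omega$ satisfies $\chi(G)\le(t\omega)^{4\omega}$.
\end{restatable}

\noindent
For the fractional chromatic number~$\chi_f$, depth one is enough.

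\begin{restatable}{theorem}{thmfrac}\label{thm:frac}
  For every~$c$ there is a~$t$ such that every graph~$G$ with $\mu_1(G)\le c$
  and clique number~$\omega$ satisfies $\chi_f(G)\le(6t)^{\omega-1}$.
\end{restatable}

\noindent
In Section~\ref{sec:small} we deduce from Theorem~\ref{thm:upper} that classes of
bounded flip-width and small hereditary classes are $\chi$-bounded. On the way
we answer two questions of Sylvester, Zamaraev and Zhukovskii~\cite{SZZ} on
powers of small classes.

Parts of the proofs resemble the counting arguments of~\cite{RSS}. There,
neighbourhoods are counted by arranging them in laminar families, or by charging
them to a closure of~$X$ of linear size; similar devices appear in the proof of
Theorem~\ref{thm:lower}. Conversely, the density of a shallow topological minor
is bounded there by recovering each of its edges from the ball around a single
vertex. A similar step is central to Theorem~\ref{thm:upper}. Since we may
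not delete edges, we recover an edge from the \emph{least} vertices of a profile
in a suitable order, much as least vertices are used with weak colouring numbers.

Two recent works are close to our construction of that order. Dreier,
Gajarsk\'y and Pilipczuk~\cite{DGP} use Haussler's packing lemma to partition
a graph into sets that are each dominated by a `leader', under the additional
assumption of monadic stability. Dreier, M\"ahlmann, Pilipczuk and
Toru\'nczyk~\cite{DMPT} construct merge sequences from the neighbourhood
partitions over geometrically shrinking sets, with bounds that grow with the
number of vertices. We need a constant bound, and we need it without stability.

\section{Preliminaries}

\subsection{Graphs and Traces}

Graphs are finite and simple. We write $[n]=\{1,\dots,n\}$, and $\|G\|$ for the
number of edges of~$G$. The open and closed neighbourhoods of~$v$ are $N(v)$
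and~$N[v]$. The \emph{trace} of~$v$ on a set~$X$ is $N[v]\cap X$. Thus
$\mu_1(G)\le c$ holds exactly if there are at most $c|X|$ traces on every
non-empty $X\subseteq V(G)$. Using open neighbourhoods would change their number
by at most~$|X|$. Our profiles are those of~\cite{Eickmeyer}, except that
distance zero is not recorded. Note that $\mu_r\le\mu_{r+1}$ and that $\mu_r$
does not increase on passing to an induced subgraph. For a class~$\mc G$ we put
$\mu_r(\mc G)=\sup_{G\in\mc G}\mu_r(G)$.

We have $\chi_f(G)\le q$ if some random independent set of~$G$ contains each
vertex with probability at least~$1/q$. We will repeatedly use that
$(1-1/t)^{t-1}>1/3$ for $t\ge2$.

\subsection{Laminar Families and Packings}

A set family is \emph{laminar} if any two of its members are disjoint or nested.
A laminar family of non-empty subsets of a non-empty set~$X$ has fewer than
$2|X|$ members. We also need the packing lemma, in the case of a linear shatter
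function.

\begin{proposition}[Haussler~\cite{Haussler}, see also {\cite[Section~5.3]{Matousek}}]\label{prop:packing}
  For every~$c$ there is a~$K$ with the following property. Let $\mc F$ be a
  family of subsets of a finite set~$R$ that has at most $c|Y|$ different
  intersections with every non-empty $Y\subseteq R$, and let $\delta\in[|R|]$.
  If any two members of~$\mc F$ differ in at least~$\delta$ elements, then
  $|\mc F|\le K|R|/\delta$.
\end{proposition}

\subsection{Merge-Width}

We use merge-width~\cite{DT} only at radius one, in the formulation
of~\cite{BG}.

\begin{definition}[Radius-$1$ merge-width]
  A \emph{merge sequence} of a graph~$G$ is a sequence
  $(\mc P_1,R_1),\dots,(\mc P_m,R_m)$ such that
  \begin{enumerate}
    \item each $\mc P_i$ is a partition of~$V(G)$, where $\mc P_1$ consists of
      singletons, $\mc P_m=\{V(G)\}$, and $\mc P_{i+1}$ coarsens or
      equals~$\mc P_i$;
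    \item $R_1\subseteq\dots\subseteq R_m$ are sets of pairs of vertices;
    \item for any two parts of~$\mc P_i$, possibly equal, the pairs between them
      that are not in~$R_i$ are all edges or all non-edges of~$G$.
  \end{enumerate}
  Its \emph{width} is the maximum, over all $i<m$ and $v\in V(G)$, of the number
  of parts of~$\mc P_i$ that meet $\{v\}\cup\{w : vw\in R_{i+1}\}$. The least
  width of a merge sequence of~$G$ is denoted by $\mw_1(G)$.
\end{definition}

\section{Neighbourhood Complexity and Shift Graphs}

Our aim in this section is the negative half of the dichotomy.

\thmlower*

\noindent
The idea is to unfold a shift graph~\cite{EH} along a tree. The unfolding removes
the superlinear families of traces, but the usual lower bound on the chromatic
number by sets of colours~\cite{HE} survives. Recording all plays of an on-line
colouring game in one tree is the method of Krawczyk and Walczak~\cite{KW}; what
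we have to supply is a suitable game.

By a theorem of Erd\H{o}s~\cite{Erdos}, we can fix a graph~$F$ with vertex
set~$[n]$, girth greater than~$g$ and $\chi(F)>2^k$. A \emph{letter} is a pair
$(a,b)$ with $ab\in E(F)$ and $a>b$. The vertices of~$G$ are the non-empty words
of length at most $h:=(k+1)^n$ over these letters. We denote the last letter
of~$v$ by $(a(v),b(v))$, and write $u\pre v$ if $u$ is a prefix of~$v$ and
$u\spre v$ if it is a proper prefix.

Every word~$x$ has \emph{registers} $M_1(x),\dots,M_n(x)$, which are sets of
vertices. For the empty word they are all empty. If $v$ arises from~$x$ by
appending $(a,b)$, we put
\[
  U(v):=M_a(x)\qquad\text{and}\qquad
  M_i(v):=\begin{cases}
    M_i(x)&\text{if } i<b,\\
    M_b(x)\cup\{v\}&\text{if } i=b,\\
    \emptyset&\text{if } i>b.
  \end{cases}
\]
The edges of~$G$ join every vertex~$v$ to all of~$U(v)$. In words, $v$ is joined
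to the contents of register~$a$, enters register~$b$, and clears all registers
after~$b$. Unwinding the definition, we find for vertices $u,v$ that
\begin{equation}\label{eq:adj}
  u\in U(v)\iff
  \begin{cases}
    u\spre v,\quad b(u)=a(v),\quad\text{and}\\
    b(w)\ge b(u)\text{ whenever }u\pre w\spre v.
  \end{cases}
\end{equation}
Let $D(u):=\{v : u\in U(v)\}$, so that $N(v)=U(v)\cup D(v)$.

\begin{lemma}\label{lem:chi}
  The graph~$G$ has no odd cycle of length at most~$g$, and $\chi(G)>k$.
\end{lemma}
\begin{proof}
  If $u\in U(v)$, then $b(u)=a(v)$ is adjacent to~$b(v)$ in~$F$. Hence
  $v\mapsto b(v)$ is a homomorphism from~$G$ to~$F$. An odd cycle of length at
  most~$g$ would be mapped to a closed walk of the same length, which would
  contain an odd cycle of~$F$. This proves the first claim.

  Suppose that $\varphi$ is a proper $k$-colouring of~$G$. For a word~$x$ let
  $C_i(x):=\varphi(M_i(x))$, and call $(|C_1(x)|,\dots,|C_n(x)|)$ the
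  \emph{value} of~$x$. Starting from the empty word, append one letter at a time
  for as long as this can be done so that the value increases
  lexicographically. There are at most~$h$ values, so we stop at a word~$x$ of
  length less than~$h$.

  Consider any letter $(a,b)$ and the vertex~$v$ obtained by appending it
  to~$x$. The values of $x$ and~$v$ agree in the first $b-1$ positions, and
  $C_b(v)=C_b(x)\cup\{\varphi(v)\}$. As we stopped at~$x$, we have
  $\varphi(v)\in C_b(x)$. On the other hand, $v$ is adjacent to all
  of~$M_a(x)$, so $\varphi(v)\notin C_a(x)$. Thus $i\mapsto C_i(x)$ is a proper
  colouring of~$F$ with at most~$2^k$ colours, a contradiction.
\end{proof}

\noindent
The two remaining bounds follow from the next lemma. Its first part says that
edges do not cross along a branch of the prefix tree.

\begin{lemma}\label{lem:structure}
  The following statements hold for vertices of~$G$.
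  \begin{enumerate}
    \item There are no $u\pre u'\spre v\spre v'$ with $u\in U(v)$ and
      $u'\in U(v')$.
    \item If $u\pre u'$ and $u'\in U(v)$, then $u\in U(v)$ holds if and only if
      $D(u')\subseteq D(u)$.
    \item The sets $D(u)$ form a laminar family.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For vertices as in~(i), condition~\eqref{eq:adj} would give
  \[
    b(u)\le b(u')\le b(v)<a(v)=b(u).
  \]
  In~(ii), the inclusion implies $u\in U(v)$ because $v\in D(u')$. Conversely,
  let $u\in U(v)$. Then $b(u)=b(u')$, and $b(w)\ge b(u)$ whenever
  $u\pre w\pre u'$. By~\eqref{eq:adj}, every vertex of~$D(u')$ therefore lies
  in~$D(u)$. Finally, if $v\in D(u)\cap D(u')$, then $u$ and~$u'$ are prefixes
  of~$v$ and hence comparable, so (iii) follows from~(ii).
\end{proof}

\begin{lemma}\label{lem:traces}
  $\mu_1(G)\le7$.
\end{lemma}
\begin{proof}
  Let $\emptyset\ne X\subseteq V(G)$ and let $Y\supseteq X$ consist of the
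  longest common prefixes of the non-empty subsets of~$X$. The sets
  $\{x\in X : y\pre x\}$ for $y\in Y$ are non-empty, distinct and laminar, so
  $|Y|<2|X|$. The vertices in~$Y$ thus have fewer than~$2|X|$ traces on~$X$.
  We divide the vertices $v\notin Y$ into three kinds.

  First, suppose that $D(v)\cap X=\emptyset$. The trace of~$v$ is then
  $U(v)\cap X$. If it is non-empty and $x$ is its longest element, it equals
  $\{u\in X : u\pre x,\ D(x)\subseteq D(u)\}$ by
  Lemma~\ref{lem:structure}(ii). This gives at most $|X|+1$ traces.

  Second, suppose that $D(v)$ meets~$X$ and $U(v)$ does not. By
  Lemma~\ref{lem:structure}(iii), this gives fewer than~$2|X|$ traces.

  Third, suppose that both $U(v)$ and~$D(v)$ meet~$X$. Let $\gamma(v)\in Y$ be
  the longest common prefix of $\{x\in X : v\pre x\}$. As $v\notin Y$, we have
  $v\spre\gamma(v)$. We claim that $\gamma$ is injective. Otherwise there are
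  vertices $v\spre v'$ of the third kind with $\gamma(v)=\gamma(v')=:y$. Choose
  $u\in U(v')\cap X$ and $w\in D(v)\cap X$. Every element of~$X$ that
  extends~$v$ also extends~$y$. Hence $v'\spre y\pre w$, and the proper
  prefix~$u$ of~$v'$ cannot extend~$v$. We obtain $u\spre v\spre v'\spre w$,
  contrary to Lemma~\ref{lem:structure}(i). So there are at most $|Y|<2|X|$
  vertices of the third kind, and at most $7|X|$ traces altogether.
\end{proof}

\noindent
For the merge-width we partition the vertices by their neighbourhoods in a
shrinking set, as in the definable merge-width of~\cite{Variants}.

\begin{lemma}\label{lem:mw}
  $\mw_1(G)\le4$.
\end{lemma}
\begin{proof}
  List the vertices as $x_1,\dots,x_m$ by non-increasing length and let
  $Z_i:=\{x_i,\dots,x_m\}$ for $i\in[m+1]$. In~$\mc P_i$, the vertices of~$Z_i$
  are singletons and the other vertices are grouped by their traces on~$Z_i$.
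  Let $R_i$ be the edge set of $G-Z_i$. A vertex of~$Z_i$ is complete or
  anticomplete to every other part, and the pairs outside~$R_i$ that avoid~$Z_i$
  are non-edges. Hence this is a merge sequence.

  Fix $i\le m$ and a vertex~$v$. If $v\in Z_{i+1}$, then $v$ lies in no pair
  of~$R_{i+1}$, so assume that $v\notin Z_{i+1}$. It suffices to show that $D(v)$
  meets at most one part of~$\mc P_i$ and $U(v)\setminus Z_{i+1}$ at most two.
  We use that $Z_i$ contains no proper extension of a vertex outside~$Z_{i+1}$.

  Every $w\in D(v)$ lies outside~$Z_i$, and its neighbours in~$Z_i$ are prefixes
  of~$v$. By Lemma~\ref{lem:structure}(ii), its trace on~$Z_i$ is
  $\{u\in Z_i : u\pre v,\ D(v)\subseteq D(u)\}$, which does not depend on~$w$.

  If $U(v)\setminus Z_{i+1}$ is non-empty, let $u_0$ be its shortest element and
  consider any other element~$u$. Then $u_0\spre u$, so $u\notin Z_i$. A
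  neighbour $z\in Z_i$ of~$u$ would satisfy $z\in U(u)$ and
  $z\pre u_0\spre u\spre v$, contrary to Lemma~\ref{lem:structure}(i). Thus all
  elements other than~$u_0$ lie in the part with empty trace.
\end{proof}

\noindent
Lemmas~\ref{lem:chi}, \ref{lem:traces} and~\ref{lem:mw} together prove
Theorem~\ref{thm:lower}.

\section{Neighbourhood Complexity and Vertex Orders}\label{sec:order}

We turn to what depth one does provide. We construct the vertex order announced
in the introduction and derive the following bound from it.

\thmfrac*

\noindent
In this section and the next, we fix a positive integer~$c$ and the constant~$K$
of Proposition~\ref{prop:packing}. We choose an even integer $t\ge96c$ so large
that
\begin{equation}\label{eq:t}
  8cK(s+1)\le t,\qquad\text{where } s:=\lfloor\log_2(ct)\rfloor+1.
\end{equation}
Let $G$ be any graph with $\mu_1(G)\le c$. The first lemma is the standard
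construction of a net by sampling, cf.~\cite{HW}.

\begin{lemma}\label{lem:net}
  Every set~$A$ of $t$ vertices has a subset~$A^*$ of size at most~$s$ such that
  $|N[v]\cap A|<t/2$ for every vertex~$v$ with $N[v]\cap A^*=\emptyset$.
\end{lemma}
\begin{proof}
  Draw $s$ elements of~$A$ uniformly and independently. A trace on~$A$ of size at
  least~$t/2$ is missed with probability at most $2^{-s}<1/(ct)$, and there are
  at most~$ct$ traces.
\end{proof}

\noindent
Next we find a chain of sets in which each set dominates all vertices that see
many traces on the preceding one. Enlarging one set may create new traces on the
sets that contain it, so we build all of them simultaneously.

\begin{lemma}\label{lem:chain}
  There are sets $V(G)=S_0\supseteq S_1\supseteq\cdots$, all but finitely many of
  them empty, such that the following holds for all $i\ge0$ and $v\in V(G)$. If
  $N[v]\cap S_{i+1}=\emptyset$, then the vertices of~$N[v]$ have fewer than~$t$
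  different traces on~$S_i$.
\end{lemma}
\begin{proof}
  Begin with $S_0=V(G)$ and $S_i=\emptyset$ for $i\ge1$. As long as the statement
  fails for some $i$ and~$v$, choose a set $A\subseteq N[v]$ of $t$ vertices with
  pairwise different traces on~$S_i$, and add $A^*\cup\{v\}$ to each of
  $S_1,\dots,S_{i+1}$. We call this an \emph{$i$-step}. The sets remain nested,
  and $S_{i+1}$ grows because it did not contain~$v$. It therefore suffices to
  show that $\sum_i|S_i|\le2|V(G)|$ at all times.

  Consider the sets after any finite number of steps, and let $m_i$ be the number
  of $i$-steps made so far. We claim that
  \begin{equation}\label{eq:steps}
    m_i\le\frac{2cK}{t}\,|S_i|.
  \end{equation}
  Assume that $m_i>0$ and let $(v_j,A_j)$ be the vertex and set used in the
  $j$th of these steps. All~$v_j$ now lie in~$S_i$. Let $R$ contain one vertex
  for each trace on the present set~$S_i$, and let $\rho(w)\in R$ be the vertex
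  with the same trace as~$w$. Since $S_i$ has only grown, $\rho$ is injective on
  every~$A_j$. In particular, $t\le|R|\le c|S_i|$. Moreover, $v_j\in S_i$ implies
  \[
    w\in N[v_j]\iff\rho(w)\in N[v_j]\qquad\text{for all } w\in V(G).
  \]
  Let $j<j'$. When $v_{j'}$ was chosen, $S_{i+1}$ already contained~$A_j^*$, so
  $N[v_{j'}]$ misses~$A_j^*$. By Lemma~\ref{lem:net}, more than $t/2$ vertices
  of~$A_j$ lie in $N[v_j]\setminus N[v_{j'}]$, and so do their distinct images
  under~$\rho$. Hence the $m_i$ sets $N[v_j]\cap R$ pairwise differ in at
  least~$t/2$ elements, and Proposition~\ref{prop:packing}
  yields~\eqref{eq:steps}.

  Every vertex of $S_{i+1}\setminus S_{i+2}$ was added by an $i$-step. By
  \eqref{eq:t} and~\eqref{eq:steps},
  \[
    |S_{i+1}|\le|S_{i+2}|+(s+1)m_i\le|S_{i+2}|+\tfrac14|S_i|.
  \]
  Thus $|S_{i+2}|\le\frac12|S_{i+1}|$ implies $|S_{i+1}|\le\frac12|S_i|$. The
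  latter inequality holds for all large~$i$, where both sets are empty, and hence
  for all~$i$ by downward induction. It follows that $\sum_i|S_i|\le2|S_0|$, as
  required.
\end{proof}

\noindent
Fix a linear order~$<$ on~$V(G)$ in which every~$S_i$ is an initial segment. The
\emph{leader} of a vertex~$v$ is $\lambda(v):=\min N[v]$, and the \emph{cell} of
a vertex~$x$ is $P_x:=\lambda^{-1}(x)$. The non-empty cells partition~$V(G)$. A
vertex need not belong to its own cell, but $P_x\subseteq N[x]$, so
$P_x\setminus\{x\}$ contains no clique of size~$\omega(G)$. We collect the
smaller leaders that occur next to~$v$ in the set
\[
  \Lambda(v):=\{\lambda(w) : w\in N(v),\ \lambda(w)<\lambda(v)\}.
\]

\begin{lemma}\label{lem:order}
  For every vertex~$v$ we have $|\Lambda(v)|<t$.
\end{lemma}
\begin{proof}
  Take the largest~$i$ for which $N[v]$ meets~$S_i$. As $S_i$ is an initial
  segment, it contains~$\lambda(v)$ and all smaller vertices. So if
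  $\lambda(w)<\lambda(v)$, then $\lambda(w)$ is the least element of the trace
  of~$w$ on~$S_i$. By Lemma~\ref{lem:chain}, fewer than~$t$ such traces occur
  in~$N[v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
  We use induction on~$\omega$, the case $\omega=1$ being trivial. For each
  vertex~$x$, let $I_x$ be either $P_x\cap\{x\}$ or the random independent subset
  of $P_x\setminus\{x\}$ given by induction, each with probability~$1/2$. Every
  vertex of~$P_x$ lies in~$I_x$ with probability at least
  $\frac12(6t)^{2-\omega}$.

  Independently of these choices and of each other, mark the vertices of~$G$ with
  probability~$1/t$. Let $I$ consist of all $v\in I_{\lambda(v)}$ for which
  $\lambda(v)$ is marked and no vertex of~$\Lambda(v)$ is. No edge within a cell
  has both ends in~$I$. Neither does an edge~$vw$ with $\lambda(w)<\lambda(v)$,
  because $\lambda(w)\in\Lambda(v)$. So $I$ is independent, and by
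  Lemma~\ref{lem:order} it contains each vertex with probability at least
  \[
    \frac12(6t)^{2-\omega}\cdot\frac1t\Big(1-\frac1t\Big)^{t-1}
    \ge(6t)^{1-\omega}.\qedhere
  \]
\end{proof}

\section{Completing the Dichotomy}

It remains to show that a second level of depth turns the fractional colouring
into an integral one.

\thmupper*

\noindent
We now assume that $\mu_2(G)\le c$ and keep the notation of
Section~\ref{sec:order}. Let $Q$ be the graph on~$V(G)$ in which distinct
vertices $p,q$ are adjacent if some edge of~$G$ joins $P_p$ to~$P_q$. We will
bound $\chi(Q)$ linearly in~$\chi(G)$, and then $\chi(G)$ logarithmically
in~$\chi(Q)$. For the first bound, we recover the edges of~$Q$ from $2$-profiles.

\begin{lemma}\label{lem:quotient}
  Every non-empty independent set~$X$ of~$G$ satisfies $\|Q[X]\|<3ct|X|$.
  Consequently, $\chi(Q)\le6ct\,\chi(G)$.
\end{lemma}
\begin{proof}
  For each edge $e=pq$ of~$Q[X]$ with $q<p$, fix a vertex $y_e\in P_p$ that has a
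  neighbour in~$P_q$. Let $X'$ contain each vertex of~$X$ independently with
  probability~$1/t$. We say that $e$ \emph{survives} if $p\in X'$ and
  $\Lambda(y_e)\cap X'=\{q\}$. Since $q\in\Lambda(y_e)$ and
  $p\notin\Lambda(y_e)$, Lemma~\ref{lem:order} shows that this has probability
  greater than $1/(3t^2)$. Let
  \[
    H:=G\Big[X'\cup\bigcup_{x\in X'}P_x\Big].
  \]
  We claim that if $e$ survives, then $y:=y_e$ satisfies
  \begin{equation}\label{eq:decode}
    p=\min\big(N^1_H[y]\cap X'\big)\qquad\text{and}\qquad
    q=\min\big(N^2_H[y]\cap X'\big).
  \end{equation}
  The first equality holds because $p=\lambda(y)$. For the second, note that $y$
  has a neighbour in $P_q\subseteq N^1_H[q]$, so $q\in N^2_H[y]$. Suppose that
  $x\in N^2_H[y]\cap X'$ is smaller than~$q$, and choose $w\in N^1_H[y]$ with
  $x\in N^1_H[w]$. Then $\lambda(w)\le x<q<\lambda(y)$, so
  $\lambda(w)\in\Lambda(y)\setminus\{q\}$ and therefore $\lambda(w)\notin X'$.
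  As $w$ is a vertex of~$H$, this forces $w\in X'$. Since $X'$ is independent, we
  get $w=x$. But then $x\in N[y]$ is smaller than~$\lambda(y)$, a contradiction.

  By~\eqref{eq:decode}, different surviving edges give different $2$-profiles
  on~$X'$ in~$H$. Hence at most $c|X'|$ edges survive, which is also true if
  $X'$ is empty. Taking expectations, we obtain $\|Q[X]\|/(3t^2)<c|X|/t$.

  The bound applies to all non-empty subsets of~$X$ as well. So every subgraph
  of~$Q[X]$ has a vertex of degree less than~$6ct$, and $Q[X]$ can be coloured
  greedily with $6ct$ colours. We do this, with disjoint palettes, for each
  colour class of an optimal colouring of~$G$.
\end{proof}

\noindent
The second bound is Linial's colour reduction by cover-free
families~\cite{Linial}, applied to cells instead of vertices.

\begin{lemma}\label{lem:reduction}
  Let $n\ge2$ be an integer with $\chi(Q)\le n$. Then $V(G)$ can be coloured with
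  at most $4t^2\ln n$ colours so that adjacent vertices in different cells
  receive different colours.
\end{lemma}
\begin{proof}
  Put $m:=\lceil3t^2\ln n\rceil\le4t^2\ln n$. Choose sets
  $T_1,\dots,T_n\subseteq[m]$ by placing each element in each set independently
  with probability~$1/t$. For $j\in[n]$ and $J\subseteq[n]\setminus\{j\}$ with
  $|J|<t$, the probability that $T_j\subseteq\bigcup_{i\in J}T_i$ is at most
  $(1-1/(3t))^m<n^{-t}$. There are at most~$n^t$ such pairs $(j,J)$, so we can fix
  the sets in such a way that none of these inclusions holds.

  Let $\psi\colon V(G)\to[n]$ be a proper colouring of~$Q$. The fewer than~$t$
  vertices of~$\Lambda(v)$ are adjacent to~$\lambda(v)$ in~$Q$. We may therefore
  give~$v$ a colour from
  \[
    T_{\psi(\lambda(v))}\setminus\bigcup_{x\in\Lambda(v)}T_{\psi(x)}.
  \]
  If $vw$ is an edge with $\lambda(w)<\lambda(v)$, then $T_{\psi(\lambda(w))}$
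  contains the colour of~$w$ but not that of~$v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  We use induction on~$\omega$ and may assume that $\omega\ge2$. Put
  $f:=(t\omega)^{4(\omega-1)}$. By induction, every cell can be properly coloured
  with $f+1\le2f$ colours. Pairing these colours with those of
  Lemma~\ref{lem:reduction} gives a proper colouring of~$G$. By
  Lemma~\ref{lem:quotient}, the number $\chi:=\chi(G)$ thus satisfies
  \[
    \chi\le\alpha\ln(\beta\chi),\qquad\text{where }\alpha:=8t^2f
    \text{ and }\beta:=6ct.
  \]
  Since $\ln(\beta\chi)\le\ln(2\alpha\beta)+\chi/(2\alpha)$, it follows that
  $\chi\le2\alpha\ln(2\alpha\beta)$. From $t\ge96c$ we get
  $2\alpha\beta=96ct^3f\le(t\omega)^{4\omega}$, and therefore
  \[
    \chi\le16t^2f\cdot4\omega\ln(t\omega)\le64t^3\omega^2f
    \le(t\omega)^{4\omega}.\qedhere
  \]
\end{proof}

\noindent
As $\mu_2\le\mu_r$ for all $r\ge2$, Theorems~\ref{thm:lower}
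and~\ref{thm:upper} imply Theorem~\ref{thm:main}.

\section{Neighbourhood Complexity and Small Classes}\label{sec:small}

To apply Theorem~\ref{thm:upper}, we express profiles as traces in an auxiliary
graph. Given $r$ and~$H$, let $\hat H$ be the graph on
$V(H)\times\{0,\dots,r\}$ whose edges join $(u,0)$ to $(v,i)$ whenever $i\ge1$
and $\dist_H(u,v)\le i$. The $r$-profile of~$u$ on~$X$ is determined by the trace
of $(u,0)$ on $X\times[r]$. Let $\mc G$ be \emph{hereditary}, that is, closed
under induced subgraphs, and let $\hat{\mc G}$ consist of the induced subgraphs
of the graphs~$\hat H$ with $H\in\mc G$. Then
\begin{equation}\label{eq:hat}
  \mu_r(\mc G)\le r\,\mu_1(\hat{\mc G}).
\end{equation}

A class is \emph{small} if, for some $C\ge1$ and all~$n$, it contains at most
$n!\,C^n$ graphs with vertex set~$[n]$. The following result, from a recent
preprint, is used only in this section.

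\begin{proposition}[Sylvester, Zamaraev, Zhukovskii~\cite{SZZ}]\label{prop:small}
  If $\mc G$ is hereditary and small, then $\mu_1(\mc G)$ is finite.
\end{proposition}

\noindent
Its authors ask whether it extends to balls of any fixed radius~$r$, and whether
the induced subgraphs of the $r$th powers of the graphs in~$\mc G$ again form a
small class. We confirm both by means of a distance-preserving closure, similar
to the one known for bounded expansion~\cite{Drange}.

\begin{lemma}\label{lem:closure}
  Let $r\ge1$ and $\emptyset\ne Z\subseteq V(H)$. There are sets
  $Z=Z_r\subseteq\dots\subseteq Z_1=W$ with
  $|W|\le|Z|\prod_{j=1}^{r-1}(1+\mu_j(H))$ such that
  \begin{enumerate}
    \item for each $j\in[r]$, vertices of~$Z_j$ at distance at most~$j$ in~$H$
      have the same distance in~$H[W]$;
    \item the identity is the only automorphism of~$H[W]$ that fixes~$Z$
      pointwise and every~$Z_j$ setwise.
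  \end{enumerate}
\end{lemma}
\begin{proof}
  For $j=r-1,\dots,1$, obtain $Z_j$ from~$Z_{j+1}$ by adding one vertex for each
  $j$-profile on~$Z_{j+1}$ in~$H$. This gives the bound on~$|W|$.

  Statement~(i) is clear for $j=1$. Assume it for some $j<r$. As
  $Z_{j+1}\subseteq Z_j$, we only need to consider $u,v\in Z_{j+1}$ at distance
  exactly $j+1$. Some vertex has distance at most~$1$ from~$u$ and at most~$j$
  from~$v$, and hence so does the vertex of~$Z_j$ chosen for its profile. By
  assumption, these two distances are preserved in~$H[W]$.

  The vertices of $Z_j\setminus Z_{j+1}$ have pairwise different $j$-profiles
  on~$Z_{j+1}$ in~$H$ and, by~(i), in~$H[W]$. So an automorphism that fixes
  $Z_{j+1}$ pointwise and $Z_j$ setwise fixes~$Z_j$ pointwise, and (ii) follows.
\end{proof}

\begin{theorem}\label{thm:small}
  Let $\mc G$ be hereditary and small, and let $r\ge1$. Then $\mu_r(\mc G)$ is
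  finite, and the induced subgraphs of the $r$th powers of the graphs in~$\mc G$
  form a small class.
\end{theorem}
\begin{proof}
  By induction, $\mu_j(\mc G)$ is finite for $1\le j<r$. Fix an integer
  $d\ge\prod_{j=1}^{r-1}(1+\mu_j(\mc G))$, and let $C$ witness that $\mc G$ is
  small. We show that $\hat{\mc G}$ is small, so that
  Proposition~\ref{prop:small} and~\eqref{eq:hat} bound~$\mu_r(\mc G)$.

  A graph $B\in\hat{\mc G}$ on~$[n]$ is given by some $H\in\mc G$ and an
  injection $\iota\colon[n]\to V(H)\times\{0,\dots,r\}$. Apply
  Lemma~\ref{lem:closure} to the set~$Z$ of first coordinates in the image
  of~$\iota$, and let $m:=|W|\le dn$. Every bijection $W\to[m]$ turns
  $(H[W],(Z_j)_j,\iota)$ into a \emph{code}, consisting of a graph of~$\mc G$
  on~$[m]$, a chain of $r$ sets whose largest is~$[m]$, and a map
  $[n]\to[m]\times\{0,\dots,r\}$. By Lemma~\ref{lem:closure}(i) each of these
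  codes determines~$B$, and by~(ii) the $m!$ bijections give different codes.
  There are at most $m!\,C^mr^m((r+1)m)^n$ codes on~$[m]$. The number of
  graphs~$B$ is therefore at most
  \[
    \sum_{m=1}^{dn}(Cr)^m\big((r+1)m\big)^n\le n^n2^{O(n)}\le n!\,2^{O(n)}.
  \]
  The same count, with injections $[n]\to V(H)$, applies to the induced subgraphs
  of $r$th powers.
\end{proof}

\noindent
A class has \emph{inherently linear neighbourhood complexity} if all its
first-order transductions, with copying allowed, have linear neighbourhood
complexity~\cite{DGP}. Classes of bounded flip-width have this property, since
they are closed under transductions\footnote{Copying can be simulated by
attaching a fixed number of pendant vertices to each vertex, which keeps the
flip-width bounded.}~\cite{Flip} and have linear neighbourhood
complexity~\cite{BG}.

\begin{corollary}
  Small hereditary classes are $\chi$-bounded. So are classes of inherently linear
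  neighbourhood complexity, and in particular classes of bounded flip-width.
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:upper} it suffices to bound~$\mu_2$. For small classes this
  is Theorem~\ref{thm:small}. In the second case, let $\mc G$ be the hereditary
  closure of the class. Then $\hat{\mc G}$ is a transduction of the class, and
  \eqref{eq:hat} applies.
\end{proof}

\section{Concluding Remarks}

If $\mu_1$ and~$\omega$ are bounded, then repeatedly removing a largest
independent set colours an $n$-vertex graph with $O(\log n)$ colours, by
Theorem~\ref{thm:frac}. The graphs of Theorem~\ref{thm:lower} are far too large
to match this, and we do not know the correct order of growth. Nor do we know
whether the bound $\mw_1\le4$ can be lowered, or whether the bound in
Theorem~\ref{thm:upper} can be made polynomial in~$\omega$.

Finally, \eqref{eq:decode} reads one end of an edge from the ball of radius one
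and the other from the ball of radius two, so our proof needs to count the two
balls jointly. We leave open whether a hereditary class is already
$\chi$-bounded if the balls of each of these radii, counted separately, meet
every vertex set in linearly many ways.

\end{document}
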